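\documentclass[10pt,fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{definition}{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}

\title{Poisson genericity for weak Bernoulli measures\\ and the optimal rate of strong mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Álvarez, Becher, Cesaratto, Mereb, Peres and Weiss proved that almost all sequences over a countable alphabet are Poisson generic when the measure is invariant and exponentially $\psi$-mixing. We prove the same conclusion for every non-degenerate weak Bernoulli ($\beta$-mixing) measure, with no assumption on the rate of mixing or on the entropy. We also prove it when the strong mixing coefficients satisfy $\sum_n\alpha(n)/n<\infty$. This summability condition is optimal: every rate that violates it admits a counterexample, even for the larger coefficients of $\rho$-mixing.
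\end{abstract}

\section{Introduction and statement of results}

A sequence is Poisson generic if the occurrences in it of a long random word look like a Poisson process. The notion is due to Rudnick. Peres and Weiss showed that almost every expansion in an integer base has this property, see \cite{Weiss,ABM}. Álvarez, Becher, Cesaratto, Mereb, Peres and Weiss \cite[Theorem 1]{source} extended the result to invariant exponentially $\psi$-mixing measures on countable alphabets, and suggested that less mixing might suffice. In this note we determine which rates suffice for the classical coefficients $\psi$, $\phi$, $\beta$, $\rho$ and $\alpha$.

We keep the notation of \cite{source}. The alphabet $\Omega$ is finite or countably infinite, and $\mu$ is a shift-invariant probability measure on $\Omega^\N$. We also write $\mu$ for its invariant extension to $\Omega^\Z$. The block of $x$ between positions $i$ and $j$ is $x[i,j]$, and $x_{\le i}$, $x_{\ge i}$ are the half-infinite blocks. The law of $x[1,k]$ is $\mu_k$, and we abbreviate $p_w=\mu_k(w)$ for $w\in\Omega^k$. Let $I_j(x,w)$ be $1$ if $w$ occurs in $x$ starting at position $j$, and $0$ otherwise. For Borel sets $S\subseteq\R^+=[0,\infty)$ put
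\[
M_k^x(w)(S)=\sum_{j\ge1:\ jp_w\in S}I_j(x,w).
\]
When $x$ is fixed and $w$ is drawn from $\mu_k$, this is a point process $M_k^x$ on $\R^+$.

\begin{definition}[Poisson genericity]
A sequence $x\in\Omega^\N$ is Poisson generic for $\mu$ if $M_k^x$ converges in distribution, as $k\to\infty$, to the Poisson process of intensity one on $\R^+$.
\end{definition}

Convergence in distribution refers, as usual, to the vague topology. It gives
\[
\mu_k\bigl(\{w: M_k^x(w)(S)=j\}\bigr)\to e^{-|S|}|S|^j/j!
\]
for every $j\ge0$ and every bounded Borel set $S$ whose boundary has Lebesgue measure zero. (The definition in \cite{source} mentions all Borel sets. Some restriction is needed, because a single countable set carries all the measures $M_k^x(w)$.)

For $n\ge1$, the mixing coefficients that we use are
\begin{align*}
\alpha(n)&=\sup\{|\mu(A\cap B)-\mu(A)\mu(B)| : A\in\sigma(x_{\le0}),\ B\in\sigma(x_{\ge n})\},\\
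\rho(n)&=\sup\{|\operatorname{Corr}(X,Y)| : X\in L^2(\sigma(x_{\le0})),\ Y\in L^2(\sigma(x_{\ge n}))\},\\
\beta(n)&=\sup_E|P_n(E)-Q_n(E)|,
\end{align*}
where $P_n$ is the joint law of $(x_{\le0},x_{\ge n})$ and $Q_n$ is the product of its two marginals. They are nonincreasing in $n$, and they satisfy $\alpha\le\rho$ and $\alpha\le\beta\le\phi\le\psi$, see \cite{Bradley}. For real $t>0$ we set $\alpha(t)=\alpha(\lceil t\rceil)$. We consider two assumptions.
\medskip

\textbf{(A) Strong mixing with a logarithmic rate}: $\sum_{n\ge1}\alpha(n)/n<\infty$. Equivalently, $\sum_{r\ge1}\alpha(2^{cr})<\infty$ for every $c>0$.
\medskip

\textbf{(B) Weak Bernoulli}: $\beta(n)\to0$ as $n\to\infty$.

\begin{theorem}[Main Result]\label{thm:main}
Let $\mu$ be an invariant probability measure on $\Omega^\N$ that is not a point mass. If $\mu$ satisfies either {\rm(A)} or {\rm(B)}, then $\mu$-almost all $x\in\Omega^\N$ are Poisson generic.
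\end{theorem}

\begin{theorem}[Optimality]\label{thm:sharp}
Let $(a(n))_{n\ge1}$ be positive and nonincreasing, with $\sum_n a(n)/n=\infty$. There are a countable alphabet $\Omega$ and a non-degenerate invariant probability measure $\mu$ on $\Omega^\N$ such that $\alpha(n)\le\rho(n)\le a(n)$ for all $n\ge1$, and $\mu$-almost no $x$ is Poisson generic.
\end{theorem}

Thus, for $\psi$-, $\phi$- and $\beta$-mixing no rate is needed. For $\alpha$- and $\rho$-mixing, a rate $a(n)$ guarantees almost sure Poisson genericity if and only if $\sum_n a(n)/n<\infty$. For instance, $(\log n)^{-1-\varepsilon}$ suffices and $(\log n)^{-1}$ does not. The example in Theorem~\ref{thm:sharp} has infinitely many symbols. We do not know whether $\alpha(n)\to0$ suffices when the alphabet is finite.

Theorem~\ref{thm:main} covers all the numeration systems treated in \cite{source}. It also covers the greedy expansions in every real base greater than one, whose Parry measure is weak Bernoulli \cite{Smorodinsky}. It applies as well to every non-degenerate stationary, irreducible and aperiodic Markov chain with countably many states, however slowly it mixes, see \cite[Section 3]{Bradley}.

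Hochman and Paviato \cite{HP} found a threshold for Poisson genericity in a different direction, that of non-stationary product measures. For invariant measures, the work closest to ours after \cite{source} concerns the waiting time for a random word $w$ in a sequence $x$. For weak Bernoulli measures on finite alphabets its exponential growth rate is the entropy, by results of Shields \cite{Shields} and of Marton and Shields \cite{MS95}. Wyner \cite{Wyner} obtained an exponential limit law when both $w$ and $x$ are random. Theorem~\ref{thm:main} implies that $p_w$ times the waiting time has an exponential limit law for almost every \emph{fixed} $x$. Shields also constructed a stationary coding of an i.i.d.\ process with superexponential waiting times along a subsequence. Hence (B) cannot be relaxed to isomorphism with a Bernoulli shift, even for finite alphabets; see also \cite{DL}.

For a fixed word and a random sequence, Abadi and Saussol \cite{AS11} proved an exponential law for all $\alpha$-mixing measures, with time rescaled by $\lambda(w)p_w$ for a suitable factor $\lambda(w)$. In \cite{AS16} they showed that this factor tends to one along typical words under a polynomial rate of mixing.

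As in \cite{ABM,source}, the proof of Theorem~\ref{thm:main} has an annealed part, where $x$ is averaged, and a quenched part, where $x$ is fixed. The quenched part of \cite{source} uses a concentration inequality for each length $k$, and that inequality needs a summable uniform rate of mixing. We treat all lengths at once. A word $w$ matters mainly at positions of order $1/p_w$, so each position of $x$ matters for only boundedly many typical words, counting all lengths. We use this to bound the \emph{sum over $k$} of the squared fluctuations. Under (B), we cut the sequence at positions where past and future are nearly independent. The use of the ergodic theorem to find many such positions comes from Marton and Shields \cite{MS94}. To dispense with a rate, we show that the local density of these positions changes by square-summable amounts from one scale to the next. These changes replace the mixing coefficients in a variance recursion of the kind used by Ibragimov \cite{Ibragimov} for $\rho$-mixing sums.

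\section{Proof of Theorem \ref{thm:main}}

Throughout this section $\mu$ is as in Theorem~\ref{thm:main}. In particular $\alpha(n)\to0$, so $\mu$ is mixing and $\mu\times\mu$ is ergodic. A \emph{test function} is a continuous $f:\R^+\to\R^+$ with compact support. We write
\[
M_k^x(w)(f)=\sum_{j\ge1}f(jp_w)I_j(x,w),\qquad L(f)=\exp\Bigl(-\int_0^\infty(1-e^{-f(t)})\,dt\Bigr).
\]
We use three known results.

\begin{proposition}[Instantiation of {\cite[Theorem 4.11]{Kallenberg}}]\label{p:laplace}
A sequence $x$ is Poisson generic if and only if $\sum_{w\in\Omega^k}p_w\,e^{-M_k^x(w)(f)}\to L(f)$ for every test function $f$.
\end{proposition}

Both sides are monotone in $f$. So it is enough to check the countably many piecewise linear test functions with rational vertices.

\begin{proposition}[Dehling and Philipp \cite{DP}]\label{p:cov}
Let $X$ and $Y$ be bounded random vectors in a separable real Hilbert space. If $X$ is a function of $x_{\le c}$ and $Y$ is a function of $x_{\ge c+n}$, then
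\[
|\E\langle X,Y\rangle-\langle\E X,\E Y\rangle|\le10\,\alpha(n)\,\|X\|_\infty\|Y\|_\infty .
\]
\end{proposition}

This also follows by applying Grothendieck's inequality to the scalar covariance inequality, whose constant is $4$.

\begin{proposition}[Hunt's lemma, {\cite[Theorem 2]{BD}}]\label{p:hunt}
If uniformly bounded random variables $X_r$ converge almost surely to a constant, and $(\G_r)$ is an increasing sequence of sigma-algebras, then $\E[X_r\mid\G_r]$ converges almost surely to the same constant.
\end{proposition}

\subsection{The annealed result}

Cylinders need not have uniformly exponentially small measure under our assumptions. The next lemma is our substitute for that property. Let $\pi_R$ be the supremum of $\mu(x[1,R]=v(x_{\le0}))$ over all measurable maps $v$ with values in $\Omega^R$. By invariance, any rule that guesses a block of length $R$ from the symbols preceding it is right with probability at most $\pi_R$.

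\begin{lemma}[Long blocks cannot be guessed]\label{l:guess}
$\pi_R\to0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
The sequence $m_k=\max_{w\in\Omega^k}p_w$ is nonincreasing, and $m_1<1$ because $\mu$ is not a point mass. From $m_{k+g}\le m_km_1+\alpha(g)$ we get $\lim_k m_k\le\alpha(g)/(1-m_1)$ for every $g$. So $m_k\to0$.

Given $q\in\N$, choose $g$ with $\alpha(g)\le q^{-2}$. For large $R$ we have $m_{R-g+1}\le1/q$, and then the possible values of $x[g,R]$ can be divided into at most $q$ classes, each of measure at most $2/q$. Let $A_i$ be the event that the guessed value of $x[g,R]$ is in class $i$. The guess is right with probability at most $\sum_i(2\mu(A_i)/q+\alpha(g))\le3/q$.
\end{proof}

We now fix $R\in\N$. It will tend to infinity only at the end of the proof of Theorem~\ref{thm:main}.

\begin{definition}[Good words and levels]
For $k>R$, let $W_k$ be the set of words $w\in\Omega^k$ such that
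\[
0<p_w\le\tfrac12\,p_{w[1,k-R]}\qquad\text{and}\qquad p_w\le2^{-k/(4R)}.
\]
The level of $w$ is the integer $s=s(w)$ with $2^{-s-1}<p_w\le2^{-s}$. The set of words of level $s$ in $W_k$ is denoted by $W_{k,s}$.
\end{definition}

\begin{lemma}\label{l:good}
The following hold.
\begin{enumerate}
\item $\mu_k(W_k)\ge1-3\pi_R$.
\item If $W_{k,s}$ is nonempty, then $k<4R(s+1)$.
\item For each $s$ and $i$, the union of the sets $W_{k,s}$ with $k\equiv i\pmod R$ is prefix-free.
\end{enumerate}
\end{lemma}

\begin{proof}
{\em Point 1.} Call $\ell\ge R$ slow for $x$ if $p_{x[1,\ell]}>\frac12p_{x[1,\ell-R]}$, where the empty word has measure $1$. At most one continuation of $x[1,\ell-R]$ has this property, so $\ell$ is slow with probability at most $\pi_R$. Put $m=\lfloor k/R\rfloor\ge k/(2R)$. By Markov's inequality, outside a set of measure at most $3\pi_R$, the index $k$ is not slow and fewer than half of $R,2R,\dots,mR$ are slow. Then $x[1,k]\in W_k$.

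{\em Point 2.} This follows from $2^{-s-1}<2^{-k/(4R)}$.

{\em Point 3.} If $u$ and $w$ are in the union and $u$ is a proper prefix of $w$, then $|u|\le|w|-R$. Hence $p_u\ge2p_w>2^{-s}$, a contradiction.
\end{proof}

Let $N_w(n)=\sum_{j=1}^nI_j(x,w)$. We measure the repetitions of $w$ by
\[
e_w(n)=\frac1n\,\E\bigl[(N_w(n)-1)_+\bigr]=p_w-\frac1n\,\mu(N_w(n)\ge1).
\]

\begin{lemma}[Few early repetitions]\label{l:repeat}
For each $d\in\N$,
\[
\limsup_{k\to\infty}\sum_{w\in W_k}e_w(2^{s(w)-d})\le2^{-d}.
\]
\end{lemma}

\begin{proof}
Put $n_w=2^{s(w)-d}$. For large $k$, all $w\in W_k$ satisfy $n_w\ge2k^2$. Every occurrence counted by $(N_w(n)-1)_+$ follows another one at distance less than $n$, so
\begin{equation}\label{eq:return}
e_w(n)\le\mu\bigl(I_1(x,w)=I_{1-\ell}(x,w)=1\text{ for some }1\le\ell<n\bigr).
\end{equation}

We first show that
\[
b_k=\mu\bigl(x[1,k]=x[1-\ell,k-\ell]\text{ for some }1\le\ell\le2k^2\bigr)\to0 .
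\]
This is a weak form of the return time theorem of \cite{OW}, and we prove it directly. Fix $Q\in\N$ and let $m=\lfloor k/Q\rfloor$. For $0\le i\le m$, let $L_i$ be the set of $\ell\in[1,2k^2]$ with $x[1,iQ]=x[1-\ell,iQ-\ell]$. Each $\ell\in L_{i-1}$ proposes a value for the next $Q$ symbols, through the rule $x_j=x_{j-\ell}$. These proposals depend only on $x_{\le(i-1)Q}$. If $\#L_i>\frac12\#L_{i-1}$, then the majority proposal is right, which has probability at most $\pi_Q$. If $L_m$ is nonempty, this happens for at least $m-\log_2(2k^2)$ indices $i$. Markov's inequality gives $\limsup_kb_k\le\pi_Q$. By Lemma~\ref{l:guess}, $b_k\to0$.

{\em Case {\rm(B)}.} In \eqref{eq:return}, the occurrences with $\ell>2k^2$ depend only on $x_{\le-k}$. We sum over $w$ and replace the joint law of $(x_{\le-k},x_{\ge1})$ by the product of its marginals. This gives
\[
\sum_{w\in W_k}e_w(n_w)\le b_k+\beta(k)+\sum_{w\in W_k}n_wp_w^2\le b_k+\beta(k)+2^{-d}.
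\]

{\em Case {\rm(A)}.} Let $n_0$ be the power of two in $[k^2,2k^2)$. By \eqref{eq:return}, $\sum_we_w(n_0)\le b_k$. Inclusion and exclusion gives
\[
e_w(2n)-e_w(n)=\frac1{2n}\,\mu\bigl(w\text{ starts both in }[1,n]\text{ and in }(n,2n]\bigr).
\]
For a power of two $n\ge n_0$, let $D_n=\{w\in W_k:n_w\ge2n\}$. Let $X,Y\in\ell^2(D_n)$ be the indicator vectors of the words that start in $[1,n-2\sqrt n]$ and in $(n,2n]$, respectively. Their norms are at most $\sqrt n$. Since $k\le\sqrt n$, they depend on parts of $x$ at distance at least $\sqrt n$. At most $3\sqrt n$ words of length $k$ start in $(n-2\sqrt n,n]$. By Proposition~\ref{p:cov},
\[
\sum_{w\in D_n}\bigl(e_w(2n)-e_w(n)\bigr)\le\frac n2\sum_{w\in D_n}p_w^2+5\alpha(\sqrt n)+\frac2{\sqrt n}.
\]
Now sum over the powers of two $n\ge n_0$. The left side telescopes to $\sum_w(e_w(n_w)-e_w(n_0))$. The first term on the right contributes at most $\sum_wn_wp_w^2\le2^{-d}$. The other terms form the tail of a convergent series.
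\end{proof}

\begin{lemma}[The annealed result]\label{l:annealed}
For every test function $f$,
\[
\sum_{w\in W_k}p_w\,\bigl|\E\, e^{-M_k^x(w)(f)}-L(f)\bigr|\to0\quad\text{as }k\to\infty .
\]
\end{lemma}

\begin{proof}
We factor over blocks, as in \cite{AS11}. Let $f$ vanish outside $[0,T]$, with $T\in\N$. Fix $d$ and put $m=T2^{d+1}$. For $w\in W_k$ let $n=2^{s(w)-d}$ and $t_j=1-e^{-f(jp_w)}$. The blocks $B_i=((i-1)n,in]$, $1\le i\le m$, contain all $j\ge1$ with $t_j\ne0$. Thus
\[
e^{-M_k^x(w)(f)}=\prod_{i=1}^m(1-Y_i),\qquad Y_i=1-\prod_{j\in B_i}\bigl(1-t_jI_j(x,w)\bigr).
\]
Omitting the last $2k$ positions of $B_i$ changes $Y_i$ with probability at most $2kp_w$. After this omission, the factors depend on parts of $x$ at distance at least $k$. Hence
\[
\E\prod_i(1-Y_i)=\prod_i(1-\E Y_i)+O\bigl(m\alpha(k)+mkp_w\bigr),
\]
and the error tends to zero uniformly on $W_k$. Since $\E Y_i\le np_w\le2^{-d}$, the last product differs from $\exp(-\sum_i\E Y_i)$ by at most $m4^{-d}=2T2^{-d}$.

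Next, $Y_i$ lies between the maximum and the sum of the numbers $t_jI_j(x,w)$, $j\in B_i$. The sum exceeds the maximum by at most $(\sum_{j\in B_i}I_j(x,w)-1)_+$. Therefore
\[
0\le p_w\sum_jt_j-\sum_i\E Y_i\le mn\,e_w(n)\le2T\,e_w(n)/p_w .
\]
The Riemann sum $p_w\sum_jt_j$ tends to $-\log L(f)$ uniformly on $W_k$. By Lemma~\ref{l:repeat}, the sum in the statement has upper limit at most $4T2^{-d}$, and $d$ is arbitrary.
\end{proof}

\subsection{The quenched result}

We first describe a class of functions that is preserved when part of the sequence is frozen.

\begin{definition}[$\kappa$-statistic]
Let $J$ be a finite interval of integers. A $\kappa$-statistic on $J$ is a function
\[
G(x)=\sum_{w\in D}c_w\Bigl(1-\prod_{j:\ [j,j+|w|)\subseteq J}\bigl(1-t_{w,j}I_j(x,w)\bigr)\Bigr),
\]
where $D$ is a prefix-free set of nonempty words of length at most $\kappa$, $|c_w|\le1$ and $0\le t_{w,j}\le1$.
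\end{definition}

At most one word of $D$ starts at each position of $x$, and ignoring one occurrence changes $G$ by at most $1$. In particular $|G|\le\#J$. Suppose that $J$ consists of an interval $J^-$, a gap of $g$ positions, and an interval $J^+$. Ignoring the occurrences that lie neither inside $J^-$ nor inside $J^+$, we obtain a statistic $\widetilde G$ with
\begin{equation}\label{eq:split}
|G-\widetilde G|\le\kappa+g,\qquad \widetilde G=\sum_{w\in D}c_w\,(h_w^-+h_w^+-h_w^-h_w^+).
\end{equation}
Here $h_w^\pm\in[0,1]$ depends only on the symbols in $J^\pm$, and $\sum_wh_w^\pm\le\#J^\pm$. If the symbols in $J^+$ are fixed, then $\widetilde G$ is a constant plus a $\kappa$-statistic on $J^-$, with coefficients $c_w(1-h_w^+)$. The same holds with the two sides exchanged.

From now on we work with a pair $z=(x,x')$ of independent sequences with law $\mu$, and we write $\Delta G=G(x)-G(x')$. For $J\subseteq\Z$, let $\F_J$ be the sigma-algebra generated by the $z_j$ with $j\in J$.

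\begin{definition}[Cut weights]
Assume {\rm(B)} and fix $g\in\N$. Let $\gamma(x)\in[0,1]$ be the density of the minimum $P_{g+1}\wedge Q_{g+1}$ with respect to $P_{g+1}$, evaluated at $(x_{\le0},x_{>g})$. Let $\Gamma_0(z)=\gamma(x)\gamma(x')$, and let $\Gamma_c$ be its translate by $c\in\Z$, a function of $(z_{\le c},z_{>c+g})$.
\end{definition}

The sequence $(\Gamma_c)$ is stationary and ergodic, and is unchanged when $x$ and $x'$ are exchanged. Its mean $\theta$ is at least $(1-\beta(g))^2$. Since $\gamma P_{g+1}\le Q_{g+1}$, every nonnegative function $H$ of $(z_{\le c},z_{>c+g})$ satisfies
\begin{equation}\label{eq:dom}
\E[\Gamma_cH]\le\E_c^*[H],
\end{equation}
where under $\E_c^*$ the two halves $z_{\le c}$ and $z_{>c+g}$ keep their laws and are independent. The absence of an additive error in \eqref{eq:dom} is essential below.

For an interval $J$ of length $n\ge2$, let $J^\circ$ be the set of $c\in J$ with $n/3\le\#(J\cap(-\infty,c])\le2n/3$. Define
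\[
A_J=\frac1{\#J^\circ}\sum_{c\in J^\circ}\Gamma_c,\qquad\theta_J=\E[A_J\mid\F_J],\qquad u_J=(4\theta_J-3)_+\in[0,1].
\]

\begin{lemma}[The density of cuts varies slowly]\label{l:cuts}
Assume {\rm(B)} and fix $g$. Then $\theta_{[1,2^r]}\to\theta$ almost surely. Moreover $\sum_{t\ge10}\varepsilon_t<\infty$, where
\[
\varepsilon_t=\sup\bigl\{\E(\theta_J-\theta_K)^2:\ K\subseteq J\text{ intervals},\ 2^t\le\#J<2^{t+1},\ \#K\ge\#J/4\bigr\}.
\]
\end{lemma}

\begin{proof}
Birkhoff's theorem gives $A_{[1,2^r]}\to\theta$ almost surely, so the first claim follows from Proposition~\ref{p:hunt}. For the second, write
\[
\theta_J-\theta_K=\E[A_J-A_K\mid\F_J]+\bigl(\E[A_K\mid\F_J]-\E[A_K\mid\F_K]\bigr).
\]
Let $\sigma$ be the spectral measure of $(\Gamma_c)$ on $[-\pi,\pi]$. The averages of $e^{icy}$ over $c\in J^\circ$ and over $c\in K^\circ$ differ by at most $2^{t+1}|y|$, and each of them is $O(1/(2^t|y|))$. So the first term has squared $L^2$ norm at most
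\[
\E(A_J-A_K)^2\le C\int\min\bigl(2^t|y|,\,(2^t|y|)^{-1}\bigr)^2\,d\sigma(y).
\]
This is summable in $t$, because the sum of the integrands is bounded uniformly in $y$.

For the second term, let $q(\ell)=\|\E[\Gamma_0\mid\F_{[-\ell,\ell]}]\|_2^2$, which is nondecreasing and at most $1$. For $c\in K^\circ$,
\[
[c-2^{t-4},c+2^{t-4}]\subseteq K\subseteq J\subseteq[c-2^{t+1},c+2^{t+1}].
\]
By orthogonality and stationarity,
\[
\|\E[\Gamma_c\mid\F_J]-\E[\Gamma_c\mid\F_K]\|_2^2\le q(2^{t+1})-q(2^{t-4}).
\]
The same bound holds for the average over $c\in K^\circ$, and it is summable in $t$.
\end{proof}

Define the weights $u_r=1$ in case (A), and $u_r=u_{[1,2^r]}$ in case (B). In case (B) they depend on $g$.

\begin{lemma}[Fluctuations at one scale]\label{l:one}
There is a summable sequence $(v_r)$, depending on $g$ in case {\rm(B)}, such that every $2^{r/2}$-statistic $G$ on $[1,2^r]$ satisfies
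\[
\E[u_r^2(\Delta G)^2]\le4^rv_r .
\]
\end{lemma}

\begin{proof}
The value $v_r=4$ is always admissible, so we may suppose that $r$ is large. Put $\kappa=2^{r/2}$. The constants $C$ below do not depend on $r$.
\smallskip

{\em Case {\rm(A)}.} Let $V(n)\le1$ be the supremum of $n^{-2}\operatorname{Var}G$ over the $\kappa$-statistics on an interval of length $n$. For $n\ge2^{3r/4}$, split an interval of length $2n$ as in \eqref{eq:split}, with a gap of $\lceil\kappa\rceil$ positions and $\#J^+=n$. Then $\widetilde G/n=\langle X,Y\rangle$, where
\[
X=\Bigl(\frac1n\sum_wc_wh_w^-,\ 1,\ \Bigl(-\frac{c_wh_w^-}{\sqrt n}\Bigr)_{w}\Bigr),\qquad
Y=\Bigl(1,\ \frac1n\sum_wc_wh_w^+,\ \Bigl(\frac{h_w^+}{\sqrt n}\Bigr)_{w}\Bigr).
\]
Both vectors have squared norm at most $3$. Apply Proposition~\ref{p:cov} to $X,Y$ and to $X\otimes X,Y\otimes Y$. It shows that the first two moments of $\widetilde G/n$ change by at most $C\alpha(\kappa)$ when the two sides are made independent. A function of two independent variables has variance at most the sum of its two expected conditional variances. For $\widetilde G$ this sum is at most $2n^2V(n)$. Hence
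\[
V(2n)\le\tfrac12V(n)+C\bigl(\alpha(\kappa)+\kappa/n\bigr).
\]
Iterating from $n=2^{\lceil3r/4\rceil}$ gives $V(2^r)\le C(\alpha(2^{r/2})+2^{-r/4})$. This is summable, and $\E(\Delta G)^2=2\operatorname{Var}G$.
\smallskip

{\em Case {\rm(B)}.} Now let $V(n)\le4$ be the supremum of $n^{-2}\E[u_J^2(\Delta G)^2]$ over the $\kappa$-statistics on an interval $J$ of length $n$. We claim that, for $2^{3r/4}\le n\le2^r$ and $t=\lfloor\log_2n\rfloor$,
\begin{equation}\label{eq:rec}
V(n)\le\frac89\max_{n/4\le m\le n}V(m)+C\bigl(\varepsilon_t+2^{-r/4}\bigr).
\end{equation}
The function $u_J^2(\Delta G)^2$ is $\F_J$-measurable and vanishes unless $\theta_J>3/4$. Therefore
\begin{equation}\label{eq:insert}
\E[u_J^2(\Delta G)^2]\le\frac43\,\E[\theta_Ju_J^2(\Delta G)^2]=\frac43\cdot\frac1{\#J^\circ}\sum_{c\in J^\circ}\E[\Gamma_cu_J^2(\Delta G)^2].
\end{equation}
Fix $c\in J^\circ$, and let $J^-=J\cap(-\infty,c]$ and $J^+=J\cap(c+g,\infty)$. Since $r$ is large, $g\le\min(\kappa,n/12)$. The lengths $n_\pm$ of $J^\pm$ then satisfy $n_\pm\ge n/4$ and $n_-^2+n_+^2\le\frac59n^2$. Put $\Phi=\min(u_{J^-},u_{J^+})^2$. From $(a+b)^2\le\frac65a^2+6b^2$ we get
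\[
u_J^2\le\tfrac65\Phi+96(\theta_J-\theta_{J^-})^2+96(\theta_J-\theta_{J^+})^2 .
\]
Together with \eqref{eq:split} and \eqref{eq:dom}, this yields
\begin{equation}\label{eq:decouple}
\E[\Gamma_cu_J^2(\Delta G)^2]\le\tfrac65\,\E_c^*[\Phi\,(\Delta\widetilde G)^2]+Cn^2\bigl(\varepsilon_t+2^{-r/4}\bigr).
\end{equation}
Let $\xi,\xi'$ be the restrictions of $x,x'$ to $J^-$, and let $\zeta,\zeta'$ be their restrictions to $J^+$. These four blocks are independent under $\E_c^*$. We have $\Delta\widetilde G=U_-+U_+$, where
\begin{align*}
2U_-&=\bigl(\widetilde G(\xi,\zeta)-\widetilde G(\xi',\zeta)\bigr)+\bigl(\widetilde G(\xi,\zeta')-\widetilde G(\xi',\zeta')\bigr),\\
2U_+&=\bigl(\widetilde G(\xi,\zeta)-\widetilde G(\xi,\zeta')\bigr)+\bigl(\widetilde G(\xi',\zeta)-\widetilde G(\xi',\zeta')\bigr).
\end{align*}
Exchanging $\xi$ and $\xi'$ preserves the law, changes the sign of $U_-$, and fixes $U_+$. It also fixes $\Phi$, because $u_{J^-}$ is a symmetric function of $(\xi,\xi')$. Thus $\E_c^*[\Phi\, U_-U_+]=0$. Using $\Phi\le u_{J^\pm}^2$, convexity of the square, and conditioning on the opposite side, we get $\E_c^*[\Phi\, U_\pm^2]\le n_\pm^2V(n_\pm)$. Consequently
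\[
\E_c^*[\Phi\,(\Delta\widetilde G)^2]\le\tfrac59n^2\max_{n/4\le m\le n}V(m).
\]
Since $\frac43\cdot\frac65\cdot\frac59=\frac89$, inequalities \eqref{eq:insert} and \eqref{eq:decouple} prove \eqref{eq:rec}.

After $i$ applications of \eqref{eq:rec} starting from $n=2^r$, all lengths lie in $[2^{r-2i},2^r]$. Applying it $\lfloor r/8\rfloor$ times, we obtain
\[
V(2^r)\le4\Bigl(\frac89\Bigr)^{\lfloor r/8\rfloor}+C2^{-r/4}+C\sum_{0\le i<r/8}\Bigl(\frac89\Bigr)^i\sum_{t=r-2i}^r\varepsilon_t .
\]
The sum over $r$ of the last term is at most $C\sum_i(2i+1)(8/9)^i\sum_t\varepsilon_t$, which is finite by Lemma~\ref{l:cuts}.
\end{proof}

The words of one length $k$ can occupy an unbounded number of levels. The next lemma adds up the contributions of the different scales.

\begin{lemma}[Summation over scales]\label{l:many}
Fix $b\in\N$ and $\delta\ge0$. Let $Y_{k,r}$, for $k,r\in\N$, be random variables such that $Y_{k,r}$ is $\F_{(2^{r-b},2^r]}$-measurable. Suppose that:
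\begin{enumerate}
\item $Y_{k,r}=0$ for $r\le r_k$, where $r_k\to\infty$;
\item $\sum_kY_{k,r}^2$ is bounded uniformly in $r$ and $z$;
\item $\sum_{k,r}\E[u_r^2Y_{k,r}^2]<\infty$, for every $g$ in case {\rm(B)};
\item $\sum_r\E Y_{k,r}\le\delta$, and $Y_{k,r}\ge-\lambda_{k,r}$ for constants $\lambda_{k,r}\ge0$ with $\sum_r\lambda_{k,r}\le1$.
\end{enumerate}
Then $\limsup_{k\to\infty}\sum_rY_{k,r}\le\delta$ almost surely.
\end{lemma}

\begin{proof}
Assumption 4 gives $\sum_r\E|Y_{k,r}|\le\delta+2$, so the series over $r$ below converge absolutely almost surely. By assumption 1, only large $r$ matter. Let $\G_r=\F_{(-\infty,2^r]}$ and $\ell=b+2$. In case (A) put $\omega_r=1$. In case (B) fix $g$ so large that $\theta>3/4$, and put
\[
\omega_r=u_r\chi_r,\qquad\chi_r=\E\Bigl[2^{\ell-r}\sum_{2^{r-\ell}<c\le2^{r-\ell+1}}\Gamma_c\Bigm|\G_r\Bigr].
\]
In both cases $\omega_r$ is $\G_r$-measurable and $0\le\omega_r\le u_r$. For fixed $k$, the variables
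\[
D_{k,r}=\omega_rY_{k,r}-\E[\omega_rY_{k,r}\mid\G_{r-\ell}]
\]
are orthogonal when $r$ runs over a residue class modulo $\ell$. Hence
\[
\sum_k\E\Bigl(\sum_rD_{k,r}\Bigr)^2\le\ell\sum_{k,r}\E[u_r^2Y_{k,r}^2]<\infty,
\]
and therefore
\begin{equation}\label{eq:mart}
\sum_rD_{k,r}\to0\quad\text{almost surely, as }k\to\infty .
\end{equation}
It remains to control the conditional expectations.
\smallskip

{\em Case {\rm(A)}.} Consider the bounded vectors $Y_r=(Y_{k,r})_k$ in the Hilbert space of square-summable sequences. Let $B_r=\E[Y_r\mid\G_{r-\ell}]-\E Y_r$, and let $X_r=B_r/\|B_r\|$, with $X_r=0$ if $B_r=0$. Apply Proposition~\ref{p:cov} first in $x$ and then in $x'$. We obtain
\[
\E\|B_r\|=\E\langle X_r,Y_r\rangle-\langle\E X_r,\E Y_r\rangle\le20\,\alpha(2^{r-b-1})\,\|Y_r\|_\infty .
\]
So $\sum_r\|B_r\|<\infty$ almost surely. The conclusion follows from \eqref{eq:mart} and
\[
\sum_rY_{k,r}\le\delta+\sum_rD_{k,r}+\sum_{r>r_k}\|B_r\|.
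\]

{\em Case {\rm(B)}.} For large $r$, every $c$ in the definition of $\chi_r$ satisfies $2^{r-\ell}\le c$ and $c+g\le2^{r-b}$. Apply \eqref{eq:dom} to $H=\one_E\,(Y_{k,r}+\lambda_{k,r})$, with $E\in\G_{r-\ell}$, and average over $c$. Since $H$ is nonnegative and $\G_r$-measurable, and $\omega_r\le\chi_r$, this gives
\[
\E[\omega_r(Y_{k,r}+\lambda_{k,r})\mid\G_{r-\ell}]\le\E Y_{k,r}+\lambda_{k,r}.
\]
Writing $\bar\omega_r=\E[\omega_r\mid\G_{r-\ell}]$, we deduce that
\[
\omega_r(Y_{k,r}+\lambda_{k,r})\le D_{k,r}+\E Y_{k,r}+\lambda_{k,r}+\lambda_{k,r}(\omega_r-\bar\omega_r).
\]
By Birkhoff's theorem, Proposition~\ref{p:hunt} and Lemma~\ref{l:cuts}, both $\omega_r$ and $\bar\omega_r$ tend almost surely to $\omega=\theta(4\theta-3)\in(0,1]$. Sum over $r>r_k$, and put $\lambda_k=\sum_{r>r_k}\lambda_{k,r}\le1$. The terms $Y_{k,r}+\lambda_{k,r}$ are nonnegative, so \eqref{eq:mart} gives
\[
(\omega-o(1))\Bigl(\sum_rY_{k,r}+\lambda_k\Bigr)\le\delta+\lambda_k+o(1).
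\]
Thus $\limsup_k\sum_rY_{k,r}\le(\delta+1)/\omega-1$ almost surely. The left side does not depend on $g$, and $\omega\to1$ as $g\to\infty$.
\end{proof}

\begin{lemma}[The quenched result]\label{l:quenched}
For a test function $f$, let
\[
F_k(x)=\sum_{w\in W_k}p_w\bigl(1-e^{-M_k^x(w)(f)}\bigr).
\]
Then $F_k(x)-\E F_k\to0$ for $\mu$-almost all $x$.
\end{lemma}

\begin{proof}
Let $f$ vanish outside $[0,T]$, and fix $d\in\N$ with $2^d\ge4T$. A word of level $s$ contributes only through positions $j\le2^{s+d-1}$. We treat separately the positions $j\le2^{s-d}$. Define
\begin{align*}
F_{k,r}(x)&=\sum_{w\in W_{k,r-d}}p_w\Bigl(1-\exp\Bigl(-\sum_{j>2^{r-2d}}f(jp_w)I_j(x,w)\Bigr)\Bigr),\\
H_{k,r}(x)&=\sum_{s=r+d-1}^{2r}\ \sum_{w\in W_{k,s}}p_w\,\one\bigl\{w\text{ starts in }(2^{r-2},2^{r-1}]\bigr\},
\end{align*}
and put $\widehat F_k=\sum_rF_{k,r}$ and $H_k=\sum_rH_{k,r}$.

If $w\in W_{k,s}$ starts at a position $j$ with $2^{s/2}<j\le2^{s-d}$, then $w$ is counted in $H_k$. The words of $W_{k,s}$ that start at some $j\le2^{s/2}$ have total measure at most $2^{-s/2}$. By Point 2 of Lemma~\ref{l:good}, only levels $s>k/(4R)-1$ are present. Hence, uniformly in $x$,
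\begin{equation}\label{eq:early}
0\le F_k-\widehat F_k\le H_k+o(1),\qquad\text{and}\qquad\E H_k\le\sum_{w\in W_k}2^{s(w)-d}p_w^2\le2^{-d}.
\end{equation}

We check the first three assumptions of Lemma~\ref{l:many}, with $b=2d$, for $\Delta F_{k,r}$ and $\Delta H_{k,r}$. Only levels $s\le2r$ appear in these variables, so they vanish unless $k<4R(2r+1)$. This is assumption 1. It also allows us, after discarding finitely many $k$, to suppose that $k\le2^{r/2}$ in every nonzero term. Then $F_{k,r}$ and $H_{k,r}$ depend only on the symbols in $(2^{r-2d},2^r]$.

Fix $r$ and $s$, and let $G_k$ be the contribution of the words of level $s$ to $F_{k,r}$, or to $H_{k,r}$. By Point 3 of Lemma~\ref{l:good}, for every $i$ and every choice of signs,
\[
2^s\sum_{k\equiv i\ (\mathrm{mod}\ R)}\pm\,G_k
\]
is a $2^{r/2}$-statistic on $[1,2^r]$. Taking all signs positive gives the first inequality below. Averaging Lemma~\ref{l:one} over independent uniform signs gives the second:
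\[
\sum_kG_k\le R\,2^{r-s},\qquad\Bigl(\sum_k\E[u_r^2(\Delta G_k)^2]\Bigr)^{1/2}\le2^{r-s}\sqrt{Rv_r}.
\]
Since $\sum_{s\ge r-d}2^{r-s}=2^{d+1}$, assumptions 2 and 3 follow by the triangle inequality.

Apply Lemma~\ref{l:many} to $Y_{k,r}=\Delta F_{k,r}$ and to $Y_{k,r}=-\Delta F_{k,r}$, with $\lambda_{k,r}=\mu_k(W_{k,r-d})$ and $\delta=0$. Apply it also to $Y_{k,r}=|\Delta H_{k,r}|$, with $\lambda_{k,r}=0$ and $\delta=2\cdot2^{-d}$. By Fubini's theorem, for almost every $x$ the following hold for almost every $x'$:
\[
\widehat F_k(x)-\widehat F_k(x')\to0,\qquad\limsup_k|H_k(x)-H_k(x')|\le2\cdot2^{-d}.
\]
Fix such an $x$. Since $0\le\widehat F_k\le1$, integration in $x'$ gives $\widehat F_k(x)-\E\widehat F_k\to0$. For large $k$, the set of $x'$ with $|H_k(x)-H_k(x')|\le3\cdot2^{-d}$ has measure greater than $1/2$. By Markov's inequality it contains some $x'$ with $H_k(x')\le2\cdot2^{-d}$. So $H_k(x)\le5\cdot2^{-d}$ for large $k$. Now \eqref{eq:early} yields
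\[
\limsup_k|F_k(x)-\E F_k|\le5\cdot2^{-d},
\]
and we let $d\to\infty$.
\end{proof}

Lemmas~\ref{l:annealed} and~\ref{l:quenched}, with Point 1 of Lemma~\ref{l:good}, show that for each test function $f$ and each $R$, almost every $x$ satisfies
\[
\limsup_{k\to\infty}\Bigl|\sum_{w\in\Omega^k}p_w\,e^{-M_k^x(w)(f)}-L(f)\Bigr|\le3\pi_R .
\]
Only countably many $f$ and $R$ are needed, and $\pi_R\to0$ by Lemma~\ref{l:guess}. Proposition~\ref{p:laplace} completes the proof of Theorem~\ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:sharp}}

We superpose independent layers in which rare labels appear in large clusters. Clustering delays the first appearance of each label. The gaps inside a cluster are spread over many scales, which keeps the correlation between past and future small.

Write $\rho(X,Y)$ for the supremum of the correlations between square-integrable functions of $X$ and of $Y$.

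\begin{proposition}[Csáki and Fischer \cite{CF}, see {\cite[Section 5]{Bradley}}]\label{p:cf}
For a finite or countable family of independent pairs $(X_i,Y_i)$,
\[
\rho\bigl((X_i)_i,(Y_i)_i\bigr)=\sup_i\rho(X_i,Y_i).
\]
\end{proposition}

\subsection{One layer}

Let $k,M,N\in\N$. Since $a$ is nonincreasing, $\sum_na(Mn)/n=\infty$. So there is a probability $q$ on a finite set of integers $n\ge k$, chosen independently of $N$, such that
\[
q(n)\le\frac{a(Mn)}{\pi M^4n}.
\]
A \emph{cluster} is a set $C=\{t_1<\dots<t_m\}\subset\Z$ with $1\le m\le M$. We give it the mass
\[
\nu(C)=\tau\prod_{i=1}^{m-1}q(t_{i+1}-t_i),\qquad\tau=\frac2{kM(M+1)}.
\]
For every $t\in\Z$,
\begin{equation}\label{eq:mass}
\nu(\{C:t\in C\})=1/k,\qquad\nu(\{C:\min C=t\})=\nu(\{C:\max C=t\})=\tau M .
\end{equation}

\begin{definition}[Layer with parameters $k,M,N$]
For each label in $\{1,\dots,N\}$ take an independent Poisson process of clusters with intensity $\nu/N$. The layer is the stationary process $(y_j)_{j\in\Z}$, where $y_j$ is the set of labels having a cluster that contains $j$.
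\end{definition}

\begin{lemma}\label{l:layer}
Every layer satisfies $\rho(n)\le a(n)$ for all $n\ge1$.
\end{lemma}

\begin{proof}
We begin with a single cluster. Write $C^-=C\cap(-\infty,0]$ and $C^+=C\cap[n,\infty)$. We claim that functions $\varphi,\psi$ that vanish at the empty set satisfy
\begin{equation}\label{eq:cluster}
\int|\varphi(C^-)\psi(C^+)|\,d\nu\le a(n)\Bigl(\int\varphi(C^-)^2d\nu\Bigr)^{1/2}\Bigl(\int\psi(C^+)^2d\nu\Bigr)^{1/2}.
\end{equation}
Let $U=\sum_{m=1}^Mq^{*m}$, where $*$ denotes convolution. If $m$ steps add up to $h$, one of them is at least $h/m$. Hence
\[
U(h)\le\sum_{m=1}^Mm\max_{h'\ge h/m}q(h')\le\sum_{m=1}^M\frac{m^2a(h)}{\pi M^4h}\le\frac{a(h)}{\pi Mh}.
\]
For nonempty $A$ and $B$, the clusters with $C^-=A$ and $C^+=B$ have total mass at most $\tau^{-1}\nu(A)\nu(B)\,U(\min B-\max A)$. For $i\ge0$ and $j\ge n$ put
\[
\varphi_i=\Bigl(\sum_{\max A=-i}\nu(A)\varphi(A)^2\Bigr)^{1/2},\qquad\psi_j=\Bigl(\sum_{\min B=j}\nu(B)\psi(B)^2\Bigr)^{1/2}.
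\]
By the Cauchy--Schwarz inequality and \eqref{eq:mass}, the left side of \eqref{eq:cluster} is at most
\[
M\sum_{i,j}\varphi_i\psi_jU(i+j)\le\frac{a(n)}\pi\sum_{i,j}\frac{\varphi_i\psi_j}{i+j}\le a(n)\Bigl(\sum_i\varphi_i^2\Bigr)^{1/2}\Bigl(\sum_j\psi_j^2\Bigr)^{1/2}.
\]
The last step is Hilbert's inequality. Finally, $\sum_i\varphi_i^2$ is the part of $\int\varphi(C^-)^2d\nu$ that comes from clusters contained in $(-\infty,0]$, and similarly for $\psi$. This proves \eqref{eq:cluster}.

By Proposition~\ref{p:cf} it suffices to prove the lemma for one label. By approximation in $L^2$, it suffices to consider functions of finite windows $J^-=[-h,0]$ and $J^+=[n,n+h]$. Let $\Lambda<\infty$ be the $(\nu/N)$-mass of the clusters that meet $J^-\cup J^+$. For $m>\Lambda$, let $C_1,\dots,C_m$ be independent random sets, each equal to any such cluster $C$ with probability $\nu(C)/(Nm)$, and empty otherwise.

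A function of $C_1$ that vanishes at the empty set has mean at most $\sqrt{\Lambda/m}$ times its $L^2$ norm, in absolute value. Subtracting constants does not change correlations, so \eqref{eq:cluster} gives
\[
\rho(C_1\cap J^-,C_1\cap J^+)\le\frac{a(n)+\Lambda/m}{1-\Lambda/m}.
\]
By Proposition~\ref{p:cf}, the same bound holds with $C_1\cup\dots\cup C_m$ in place of $C_1$. As $m\to\infty$, the trace of this union on $J^-\cup J^+$ converges in law to the trace of the union of the Poisson clusters. There are finitely many possible traces, so covariances and variances converge. The lemma follows.
\end{proof}

\subsection{Superposition of the layers}

Take independent layers $y^1,y^2,\dots$ with parameters $k_i=4^i$, $M_i$ and $N_i$. The last two are chosen inductively below. Put $x_j=(y_j^1,y_j^2,\dots)$. By \eqref{eq:mass}, $y_j^i$ is nonempty with probability at most $4^{-i}$. So almost surely $x_j$ has finitely many nonempty entries, and such symbols form a countable alphabet $\Omega$. The law $\mu$ of $x$ is invariant and is not a point mass. By Lemma~\ref{l:layer} and Proposition~\ref{p:cf}, it satisfies $\rho(n)\le a(n)$ for all $n$.

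Suppose that the first $i-1$ layers are fixed, and write $k,M,N$ for $k_i,M_i,N_i$. Choose a finite set $\mathcal U$ of words of length $k$ of the process $(y^1,\dots,y^{i-1})$ with total probability at least $1/2$, and a number $b>0$ such that each has probability at least $b$. For $i=1$ take the single trivial word and $b=1$. Let $\mathcal V_i$ be the set of $w\in\Omega^k$ such that:
\begin{itemize}
\item the layers below $i$ form a word of $\mathcal U$;
\item layer $i$ is empty except at one position, where it consists of a single label;
\item all the layers above $i$ are empty.
\end{itemize}

A cluster of layer $i$ meets $[1,k]$ in at most one point. So the numbers of clusters with a given label through a given position of $[1,k]$ are $kN$ independent Poisson variables of mean $1/(kN)$. Each of the $kN$ allowed patterns in layer $i$ therefore has probability at least $1/(ekN)$. The higher layers are empty on $[1,k]$ with probability at least $1-k\sum_{j>i}4^{-j}=2/3$. Hence, whatever the remaining parameters are,
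\[
\mu_k(\mathcal V_i)\ge\frac1{3e},\qquad\text{and}\qquad p_w\ge\frac b{5kN}\quad\text{for all }w\in\mathcal V_i .
\]

If $w\in\mathcal V_i$ and $M_k^x(w)([0,3])>0$, then a cluster of layer $i$ with the label of $w$ meets $[1,15kN/b+k]$. The clusters of positive mass have diameter at most some $D$ that does not depend on $N$. By \eqref{eq:mass},
\[
\mu\bigl(\{x:M_k^x(w)([0,3])>0\}\bigr)\le\frac{\tau M}N\Bigl(\frac{15kN}b+k+D\Bigr)\le\frac{30}{bM}+\frac{2(k+D)}N .
\]
Choose $M=M_i$ and then $N=N_i$ so that the right side is at most $2^{-i}$. This completes the construction.

By Fubini's theorem, $\sum_i\mu_{k_i}(\{w\in\mathcal V_i:M_{k_i}^x(w)([0,3])>0\})$ has finite expectation. So its terms tend to zero for almost every $x$, and for these $x$,
\[
\liminf_{i\to\infty}\ \mu_{k_i}\bigl(\{w:M_{k_i}^x(w)([0,3])=0\}\bigr)\ge\frac1{3e}>e^{-3}.
\]
For a Poisson generic sequence the limit would be $e^{-3}$. This proves Theorem~\ref{thm:sharp}. \qed

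\end{document}
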